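\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\rm TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerhyp}{Hypothesis}
\newenvironment{hyp}[1]{\renewcommand\theinnerhyp{#1}\innerhyp}{\endinnerhyp}
\numberwithin{equation}{section}

\title{A short proof of the quantitative central limit theorems\\
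for the parabolic Anderson model with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nualart, Xia and Zheng obtained total variation rates in the central limit
theorem for spatial averages of the parabolic Anderson model, when the Gaussian
noise is correlated in time and is integrable, of Riesz type, or rough in space.
We give a short proof of their theorem in all three cases. After smoothing in
space, the solution is a mixture of Wick exponentials, and the variance in the
Malliavin--Stein bound is then an explicit integral over four Brownian paths.
This removes the need for second-order Poincar\'e inequalities, pointwise
estimates of Malliavin derivatives and fractional Sobolev norms. The same
argument gives a rate for every nonzero, nonnegative spatial covariance that
satisfies Dalang's condition.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} parabolic Anderson model, quantitative
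central limit theorem, Stein's method, Feynman--Kac formula, rough noise.

\tableofcontents

\section{Introduction}

The quantitative study of spatial averages of stochastic heat equations goes back
to Huang, Nualart and Viitasaari \cite{HNV}. For space-time white noise on the
line, they showed that the integral of the solution over $[-R,R]$, centered and
normalized, lies within $CR^{-1/2}$ of the standard normal law in total
variation. Their argument has three steps:
\begin{itemize}
\item[(i)] write the centered integral $F$ as a Skorohod integral $\delta(v)$;
\item[(ii)] find the order of the variance of $F$;
\item[(iii)] estimate the variance of $\langle DF,v\rangle$, where $D$ is the
Malliavin derivative, and apply the Malliavin--Stein bound.
\end{itemize}
The scheme extends to spatially correlated noise \cite{HNVZ,CKNP}. In these works
step (iii) rests on It\^o calculus, so the noise has to be white in time.

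This paper concerns noise that is correlated in time as well. Consider the
parabolic Anderson model
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W
\quad\text{on }\R_+\times\R^d,\qquad u(0,\bullet)=1,
\end{equation}
where $\diamond$ is the Wick product and $\dot W$ is a centered Gaussian noise
with covariance $\gamma_0(t-s)\gamma_1(x-y)$. Here
$\gamma_1(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ in the sense of distributions, for a
symmetric nonnegative tempered measure $\mu$. The hypotheses and their labels are
those of \cite{NXZ}.

\begin{hyp}{1}\label{h1}
{\rm(Regular case, $d\ge1$.)} The function $\gamma_0\ge0$ is locally integrable
and nonnegative-definite, $\gamma_1\geq0$, and Dalang's condition
$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ holds.
\end{hyp}

\begin{hyp}{2}\label{h2}
{\rm(Rough case, $d=1$.)} The parameters $H_0\in[\frac12,1)$ and
$H_1\in(0,\frac12)$ satisfy $H_0+H_1>\frac34$. We have
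$\mu(d\xi)=c_{H_1}|\xi|^{1-2H_1}d\xi$ with a constant $c_{H_1}>0$. The kernel
$\gamma_0(t)$ equals $|t|^{2H_0-2}$ if $H_0>\frac12$, and is the Dirac mass at
zero if $H_0=\frac12$.
\end{hyp}

In the regular case one of the following conditions is added.

\begin{hyp}{3a}\label{h3a}
$\int_0^t\!\int_0^t\gamma_0(s-r)\,ds\,dr>0$ for every $t>0$, and
$0<\|\gamma_1\|_{L^1(\R^d)}<\infty$.
\end{hyp}

\begin{hyp}{3b}\label{h3b}
$\int_0^t\!\int_0^t\gamma_0(s-r)\,ds\,dr>0$ for every $t>0$, and
$\gamma_1(x)=|x|^{-\beta}$ with $0<\beta<2\wedge d$.
\end{hyp}

Rigorously, $W$ is an isonormal Gaussian process over the completion $\kH$ of
$C_c^\infty(\R_+\times\R^d)$ for the inner product
\begin{equation}\label{inner}
\langle f,g\rangle=\int_{\R^d}\mu(d\xi)\int_{\R_+^2}ds\,dr\,\gamma_0(s-r)\,
\widehat f(s,\xi)\,\overline{\widehat g(r,\xi)},
\end{equation}
where $\widehat f(s,\xi)=\int e^{-i\xi\cdot x}f(s,x)\,dx$. Under Hypothesis
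\ref{h1} or \ref{h2}, equation \eqref{pam} has a unique mild solution in the
Skorohod sense \cite{HHNT,HHLNT17,SSX}. It is given by the chaos expansion
\eqref{chaos} below. Put $B_R=\{x\in\R^d:|x|\le R\}$ and
\[
F_R(t)=\int_{B_R}\big(u(t,x)-1\big)\,dx,\qquad \sigma_R^2(t)=\Var F_R(t).
\]

The convergence in law of $F_R(t)/\sigma_R(t)$ to $Z\sim\mathcal N(0,1)$ was
proved by Nualart and Zheng \cite{NZ} in the regular cases, and by Nualart, Song
and Zheng \cite{NSZ} in the rough case. These proofs work one chaos at a time and
give no rate. Rates in the total variation distance $\dTV$ were then found by
Nualart, Xia and Zheng, whose main theorem we reprove here.

\begin{theorem}[{\cite[Theorem 1.3]{NXZ}}]\label{main}
Fix $t>0$. In each of the three cases below, $\sigma_R(t)>0$ for all $R>0$, and
there is a constant $C_t$ such that, for all $R>0$,
\[
\dTV\big(F_R(t)/\sigma_R(t),Z\big)\le C_t\times
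\begin{cases}
R^{-d/2}&\text{under Hypotheses \ref{h1} and \ref{h3a}},\\
R^{-\beta/2}&\text{under Hypotheses \ref{h1} and \ref{h3b}},\\
R^{-1/2}&\text{under Hypothesis \ref{h2}}.
\end{cases}
\]
\end{theorem}

We obtain the first two cases together, from a more general statement.

\begin{theorem}\label{general}
Fix $t>0$. Assume Hypothesis \ref{h1}, with $\mu\ne0$ and
$\int_0^t\!\int_0^t\gamma_0(s-r)\,ds\,dr>0$. Then there is a constant $C_t$ such
that, for all $R>0$, we have $\sigma_R(t)>0$ and
\[
\dTV\big(F_R(t)/\sigma_R(t),Z\big)\le C_t\sqrt{\mu(B_{1/R})}.
\]
\end{theorem}

The proof in \cite{NXZ} replaces step (iii) by a second-order Poincar\'e
inequality, in a form that comes from \cite{Vid,BNQZ}. It therefore needs
pointwise moment bounds for $Du$ and $D^2u$, which are extracted from the chaos
expansion. The rough case needs a second inequality of this type, written with
Gagliardo seminorms, and bounds for the increments of $Du$ and the rectangular
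increments of $D^2u$. Later work on time-correlated noise, such as \cite{BY,WY},
follows the same route. The localization method of \cite{LM} avoids Malliavin
derivatives, but for the heat equation it treats space-time white noise and the
Kolmogorov distance.

We return to steps (i)--(iii), and carry out (iii) by an exact computation. Once
the noise is smoothed in space, the Feynman--Kac formula writes $F_R(t)$ as an
integral of Wick exponentials over Brownian paths started in $B_R$. Products of
Wick exponentials have explicit expectations, and one finds
\begin{equation}\label{idea}
\Var\langle DF,v\rangle\le4\int|Q_{12}Q_{23}Q_{34}|
\exp\Big(\sum_{1\le i<j\le4}|Q_{ij}|\Big).
\end{equation}
The integral is over four paths, and $Q_{ij}$ is the covariance of the noise
collected along paths $i$ and $j$. The three factors in front tie the paths into
a chain, which is the source of the rate. In the regular cases we integrate the
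paths out one at a time. In the rough case H\"older's inequality suffices,
because $\gamma_1$ is an integrable function away from the origin.

We close with two remarks on the ingredients.
\begin{itemize}
\item[1)] The regularized Feynman--Kac formula is taken from \cite{HN,HHNT}. Our
choice of $v$ is the usual one, $-DL^{-1}F$, of Nourdin and Peccati \cite{NP}.
Lemma \ref{khas} is a version of Khasminskii's lemma \cite{Kh}. The exponential
integrability in Proposition \ref{rough}(i) is known \cite{HHLNT18,NSZ}, and our
proof shortens the Fourier argument used there. The roles of the first and second
chaoses in the variance were identified in \cite{NZ,NSZ}. For smooth noise that
is white in time, Gu \cite{Gu} and Dunlap, Gu, Ryzhik and Zeitouni \cite{DGRZ}
combined the Feynman--Kac formula with the second-order Poincar\'e inequality.
Kuzgun and Nualart \cite{KN} used it to estimate Malliavin derivatives of $u$.
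The contribution here is the use of \eqref{idea} in place of such estimates, and
the two ways of bounding its right-hand side.
\item[2)] Apart from textbook facts, we quote only the chaos expansion
\eqref{chaos} and the Malliavin--Stein bound \eqref{MS}. In particular, the
variance bounds and exponential moments that we need are proved below. The method
does not recover the derivative estimates of \cite{NXZ}, which have uses of their
own.
\end{itemize}

Section \ref{sec2} proves \eqref{idea} and a lower bound for the variance.
Section \ref{sec3} treats the regular cases and Section \ref{sec4} the rough
case.

\section{Preliminaries and basic lemmas}\label{sec2}

We fix $t>0$ and write $F_R$ and $\sigma_R$ for $F_R(t)$ and $\sigma_R(t)$. The
positive constants $c,C$ may depend on $t,d,\gamma_0,\gamma_1$ and may change
from line to line. They never depend on $R$, on the smoothing parameter $\e$, or
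on a path. The letters $X,X'$ denote independent standard Brownian motions in
$\R^d$, with expectation $\bE$, while $\E$ is the expectation for $W$. The
density of $X_s$ is $p_s$.

Let $\rho(ds,dr)=\gamma_0(s-r)\,ds\,dr$ on $[0,t]^2$. If $\gamma_0$ is the Dirac
mass, $\rho$ is the image of Lebesgue measure under $s\mapsto(s,s)$. In all our
cases $\rho$ is a finite, nonzero, symmetric measure, and it is invariant under
$(s,r)\mapsto(t-s,t-r)$.

We will twice use the following bound, with $s_0=0$. For measurable $g\ge0$ and
$M>0$,
\begin{equation}\label{simplex}
\int_{0<s_1<\dots<s_n<t}\prod_{j=1}^ng(s_j-s_{j-1})\,d\bs
\le e^{Mt}\Big(\int_0^\infty e^{-Mw}g(w)\,dw\Big)^n.
\end{equation}
It holds because $1\le e^{Mt}\prod_je^{-M(s_j-s_{j-1})}$ on the domain of
integration.

\subsection{Normal approximation for mixtures of Wick exponentials}

Let $D$, $\delta$ and $I_n$ be the Malliavin derivative, its adjoint, and the
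$n$th multiple integral; see \cite{Nua}. The Malliavin--Stein bound
\cite[Proposition 2.2]{HNV} states that if $F=\delta(v)$ belongs to
$\mathbb D^{1,2}$ and has variance $\sigma^2>0$, then
\begin{equation}\label{MS}
\dTV(F/\sigma,Z)\le\frac2{\sigma^2}\sqrt{\Var\langle DF,v\rangle}.
\end{equation}
The Wick exponential of $h\in\kH$ is
$\cE(h)=\exp(W(h)-\frac12\|h\|^2)=\sum_{n\ge0}I_n(h^{\otimes n})/n!$. It
satisfies
\begin{equation}\label{wick}
\E\prod_{i=1}^k\cE(h_i)=\exp\Big(\sum_{i<j}\langle h_i,h_j\rangle\Big),
\qquad D\cE(h)=\cE(h)h,
\end{equation}
and, for real $\lambda$,
\begin{equation}\label{div}
\delta\big(\cE(\lambda h)h\big)=\big(W(h)-\lambda\|h\|^2\big)\cE(\lambda h)
=\frac{d}{d\lambda}\cE(\lambda h).
\end{equation}

\begin{lemma}\label{four}
Let $\nu$ be a finite Borel measure on a separable metric space, and let
$\omega\mapsto h_\omega$ be a bounded continuous map from this space to $\kH$.
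Put $Q_{ij}=\langle h_{\omega_i},h_{\omega_j}\rangle$ and
$F=\int(\cE(h_\omega)-1)\,\nu(d\omega)$. Then $F$ has variance
$\sigma^2=\int(e^{Q_{12}}-1)\,d\nu^{\otimes2}$. If $\sigma>0$, then
\begin{equation}\label{A}
\dTV(F/\sigma,Z)\le\frac{4\sqrt{\cA}}{\sigma^2},\quad\text{where}\quad
\cA=\int|Q_{12}Q_{23}Q_{34}|
\exp\Big(\sum_{1\le i<j\le4}|Q_{ij}|\Big)\,d\nu^{\otimes4}.
\end{equation}
\end{lemma}

\begin{proof}
The variance formula follows from \eqref{wick}. Set
\[
v=\int\nu(d\omega)\int_0^1d\lambda\;\cE(\lambda h_\omega)h_\omega.
\]
All integrands in this proof are bounded and continuous with values in $L^p$, for
every finite $p$. Hence Fubini's theorem applies, and the closed operators $D$
and $\delta$ commute with the integrals. By \eqref{div} we have $\delta(v)=F$. By
\eqref{wick}, $F\in\mathbb D^{1,2}$ and
\[
\langle DF,v\rangle=\int d\nu^{\otimes2}\int_0^1d\lambda\;
Q_{12}\,\cE(h_{\omega_1})\,\cE(\lambda h_{\omega_2}).
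\]
Using \eqref{wick} with $k=4$ and $k=2$, we find that $\Var\langle DF,v\rangle$
equals
\[
\int d\nu^{\otimes4}\int_{[0,1]^2}d\lambda\,d\lambda'\;
Q_{12}Q_{34}\,e^{\lambda Q_{12}+\lambda'Q_{34}}
\big(e^{Q_{13}+\lambda'Q_{14}+\lambda Q_{23}+\lambda\lambda'Q_{24}}-1\big).
\]
Since $|e^y-1|\le|y|e^{|y|}$, the integrand is at most
\[
|Q_{12}Q_{34}|\big(|Q_{13}|+|Q_{14}|+|Q_{23}|+|Q_{24}|\big)
\exp\Big(\sum_{i<j}|Q_{ij}|\Big).
\]
Each of the four terms integrates to $\cA$, by the symmetries
$\omega_1\leftrightarrow\omega_2$ and $\omega_3\leftrightarrow\omega_4$. Thus
$\Var\langle DF,v\rangle\le4\cA$, and \eqref{MS} gives \eqref{A}.
\end{proof}

\subsection{Smoothing and the Feynman--Kac formula}

The solution of \eqref{pam} has the $L^2$-convergent expansion
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}I_n(f_{t,x,n}).
\end{equation}
The kernel $f_{t,x,n}$ is symmetric and vanishes unless $\bs\in[0,t]^n$. For
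$0<s_1<\dots<s_n<t$ it is given by
\[
f_{t,x,n}(\bs,\by)=\frac1{n!}\,p_{t-s_n}(x-y_n)\cdots p_{s_2-s_1}(y_2-y_1).
\]
In other words, $n!f_{t,x,n}(\bs,\bullet)$ is the density of the vector
$(x+X_{t-s_j})_{j\le n}$.

For $\e>0$, the measure $\mu_\e(d\xi)=e^{-\e|\xi|^2}\mu(d\xi)$ is finite, so
\[
\gamma^\e(z):=\int e^{i\xi\cdot z}\mu_\e(d\xi)=(\gamma_1*p_{2\e})(z)
\]
is even, bounded and uniformly continuous. To a path $\omega$ in
$\cC=C([0,t];\R^d)$ we attach the element
$h_\omega(s,y)=\1_{[0,t]}(s)\,p_\e(\omega(t-s)-y)$ of $\kH$. By \eqref{inner},
\begin{equation}\label{Q}
Q(\omega,\eta):=\langle h_\omega,h_\eta\rangle
=\int\gamma^\e\big(\omega(s)-\eta(r)\big)\,\rho(ds,dr).
\end{equation}
We leave the dependence of $h$ and $Q$ on $\e$ out of the notation. By
\eqref{Q}, the map $\omega\mapsto h_\omega$ is bounded and continuous. Define a
finite measure $\nu_R$ on $\cC$ by
\[
\int G\,d\nu_R=\int_{B_R}\bE\,G(x+X)\,dx.
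\]
Let $F_{R,\e}$, $\sigma_{R,\e}$ and $\cA_{R,\e}$ be the quantities $F$, $\sigma$
and $\cA$ of Lemma \ref{four} for this $h$ and $\nu=\nu_R$.

\begin{lemma}\label{reduce}
As $\e\downarrow0$, $F_{R,\e}\to F_R$ in $L^2$. If $\sigma_R>0$, then
\begin{equation}\label{red}
\dTV(F_R/\sigma_R,Z)\le\frac4{\sigma_R^2}\,\sup_{\e>0}\sqrt{\cA_{R,\e}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_\e$ denote convolution with $p_\e$ in every space variable. It multiplies
the spatial Fourier transform by $\prod_je^{-\e|\xi_j|^2/2}$. By \eqref{inner},
it is a contraction of $\kH^{\otimes n}$ that tends strongly to the identity. The
description of $f_{t,x,n}$ as a density gives
$\bE[h_{x+X}^{\otimes n}]/n!=T_\e f_{t,x,n}$. Hence, with
$g_n=\int_{B_R}f_{t,x,n}\,dx$,
\[
F_R=\sum_{n\ge1}I_n(g_n),\qquad F_{R,\e}=\sum_{n\ge1}I_n(T_\e g_n),
\]
and $F_{R,\e}\to F_R$ in $L^2$ by dominated convergence. In particular,
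$\sigma_{R,\e}\to\sigma_R$. The distance $\dTV(Y,Z)$ is the supremum of
$|\E f(Y)-\E f(Z)|$ over continuous $f:\R\to[0,1]$, so it is lower semicontinuous
under convergence in law of $Y$. Letting $\e\downarrow0$ in \eqref{A} proves
\eqref{red}.
\end{proof}

\subsection{A lower bound for the variance}

For $\bs\in[0,t]^n$ and $\bxi\in(\R^d)^n$, put
\[
\phi_\bs(\bxi)=\bE\exp\Big(i\sum_j\xi_j\cdot X_{s_j}\Big)
=\exp\Big(-\frac12\Var\sum_j\xi_j\cdot X_{s_j}\Big)
\ge e^{-\frac t2(|\xi_1|+\dots+|\xi_n|)^2}.
\]
Inserting the definition of $\gamma^\e$ into \eqref{Q}, we get
\begin{equation}\label{mom}
\bE\big[Q(x+X,x'+X')^n\big]=\int\rho^{\otimes n}(d\bs,d\br)
\int\mu_\e^{\otimes n}(d\bxi)\;
e^{i(x-x')\cdot(\xi_1+\dots+\xi_n)}\,\phi_\bs(\bxi)\,\phi_\br(\bxi).
\end{equation}

\begin{lemma}\label{var}
For each $n\ge1$ there is $c_n>0$ such that, for all $R>0$,
\[
\sigma_R^2\ge c_nR^{2d}\int_{\{|\xi_1+\dots+\xi_n|\le1/R\}}
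e^{-t(|\xi_1|+\dots+|\xi_n|)^2}\,\mu^{\otimes n}(d\bxi).
\]
\end{lemma}

\begin{proof}
Expand $e^{Q_{12}}-1$ in the variance formula of Lemma \ref{four}. By
\eqref{mom},
\[
\sigma_{R,\e}^2=\sum_{n\ge1}\frac1{n!}\int\rho^{\otimes n}(d\bs,d\br)
\int\mu_\e^{\otimes n}(d\bxi)\;
\big|\widehat{\1}_{B_R}(\xi_1+\dots+\xi_n)\big|^2\,\phi_\bs(\bxi)\,\phi_\br(\bxi).
\]
Every integrand is nonnegative, and
$|\widehat{\1}_{B_R}(\xi)|\ge\cos(1)\,|B_R|$ when $|\xi|\le1/R$. Keep the $n$th
term only, use the lower bound for $\phi$, and let $\e\downarrow0$.
\end{proof}

\section{The regular cases under Hypothesis \ref{h1}}\label{sec3}

In this section the assumptions are those of Theorem \ref{general}. The function
$\gamma^\e=\gamma_1*p_{2\e}$ is then strictly positive, and so is $Q$. The
following estimate lets us integrate out one path while the others stay fixed.

\begin{proposition}\label{onepath}
For all $R\ge1$, $\e>0$ and $\eta_1,\eta_2,\eta_3\in\cC$,
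\begin{equation}\label{one}
\int Q(\eta_1,\omega)\exp\Big(\sum_{k=1}^3Q(\eta_k,\omega)\Big)\,\nu_R(d\omega)
\le CR^d\mu(B_{1/R}).
\end{equation}
\end{proposition}

We first deduce the theorems, and prove the proposition in Section \ref{sec32}.

\subsection{Proof of the rates in the regular cases}

\begin{proof}[Proof of Theorem \ref{general}]
Let $R\ge1$ and $m_R=\mu(B_{1/R})$. The left-hand side of \eqref{one} is
positive, so $m_R>0$. We can write
\[
\cA_{R,\e}=\int\nu_R(d\omega_1)\int\nu_R(d\omega_2)\,Q_{12}e^{Q_{12}}
\int\nu_R(d\omega_3)\,Q_{23}e^{Q_{13}+Q_{23}}
\int\nu_R(d\omega_4)\,Q_{34}e^{Q_{14}+Q_{24}+Q_{34}}.
\]
Apply \eqref{one} to the integrals in $\omega_4$, $\omega_3$ and $\omega_2$, in
this order. Since $Q\ge0$, it also applies when the exponent has fewer than three
terms. This gives $\cA_{R,\e}\le CR^d(R^dm_R)^3$. Lemma \ref{var} with $n=1$
gives $\sigma_R^2\ge cR^{2d}m_R$. By \eqref{red},
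\[
\dTV(F_R/\sigma_R,Z)\le C\,\frac{R^{2d}m_R^{3/2}}{R^{2d}m_R}=C\sqrt{m_R}.
\]
If $R<1$, then $\mu(B_{1/R})\ge\mu(B_1)>0$. Lemma \ref{var} again gives
$\sigma_R>0$, and the bound holds because $\dTV\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the regular cases]
Under Hypothesis \ref{h3a}, $\mu$ has a density bounded by
$(2\pi)^{-d}\|\gamma_1\|_{L^1}$, so $\mu(B_{1/R})\le CR^{-d}$. Under Hypothesis
\ref{h3b}, $\mu(d\xi)=c|\xi|^{\beta-d}d\xi$, so $\mu(B_{1/R})=CR^{-\beta}$. Now
apply Theorem \ref{general}.
\end{proof}

\subsection{Proof of Proposition \ref{onepath}}\label{sec32}

We need exponential moments for a Brownian path whose position is prescribed at
an intermediate time $\tau$.

\begin{lemma}\label{khas}
For each $\lambda>0$, the expectation
$\bE\exp\big(\lambda Q(\eta,\,y+X-X_\tau)\big)$ is bounded uniformly in $\e>0$,
$\eta\in\cC$, $y\in\R^d$ and $\tau\in[0,t]$.
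\end{lemma}

\begin{proof}
Put $V(s,z)=\int_0^t\gamma_0(s-r)\gamma^\e(z-\eta(r))\,dr\ge0$. Then
\[
Q(\eta,\,y+X-X_\tau)=\int_0^{t-\tau}V(\tau+s,y+X^+_s)\,ds
+\int_0^\tau V(\tau-s,y+X^-_s)\,ds,
\]
where $X^\pm_s=X_{\tau\pm s}-X_\tau$ are independent Brownian motions. It
suffices to treat the two integrals separately. For all $s\in[0,t]$, $z\in\R^d$
and $w>0$, the definition of $\gamma^\e$ gives
\[
\bE V(s,z+X_w)\le g(w):=\Gamma\int e^{-w|\xi|^2/2}\mu(d\xi),
\qquad\Gamma=\int_{-t}^t\gamma_0(r)\,dr.
\]
Let $Y$ be either integral. We write $Y^n/n!$ as an integral over ordered times
and apply the Markov property at each of them, starting from the last. Together
with \eqref{simplex}, this yields
\[
\frac{\bE Y^n}{n!}\le\int_{0<s_1<\dots<s_n<t}\prod_{j=1}^ng(s_j-s_{j-1})\,d\bs
\le e^{Mt}\Big(\Gamma\int\frac{\mu(d\xi)}{M+|\xi|^2/2}\Big)^n.
\]
By Dalang's condition and dominated convergence, the quantity in parentheses is
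at most $1/(2\lambda)$ for $M$ large. For such $M$ we get
$\bE e^{\lambda Y}\le2e^{Mt}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onepath}]
By \eqref{Q}, the left-hand side of \eqref{one} equals
\[
\int\rho(d\tau,dr)\;\bE\int_{B_R}dx\;\gamma^\e\big(x+X_\tau-\eta_1(r)\big)
\prod_{k=1}^3e^{Q(\eta_k,\,x+X)}.
\]
For fixed $\tau$ and $X$, substitute $y=x+X_\tau$. Since $R\ge1$, we have
$\1_{B_R}(y-X_\tau)\le e^{1+|X_\tau|-|y|/R}$. The last display is therefore at
most
\[
\int\rho(d\tau,dr)\int_{\R^d}dy\;\gamma^\e\big(y-\eta_1(r)\big)\,e^{-|y|/R}\;
\bE\Big[e^{1+|X_\tau|}\prod_{k=1}^3e^{Q(\eta_k,\,y+X-X_\tau)}\Big].
\]
The expectation is bounded by a constant, by H\"older's inequality and Lemma
\ref{khas} with $\lambda=4$.

It remains to bound the integral in $y$. Fix a nonzero Schwartz function
$\psi\ge0$ with $\widehat\psi$ supported in $B_1$, and let
$\chi=\psi*e^{-|\bullet|}$. Then $\chi$ is integrable, $\widehat\chi$ vanishes
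outside $B_1$, and $\chi(y)\ge ce^{-|y|}$ by the triangle inequality. For every
$z\in\R^d$,
\begin{align*}
c\int\gamma^\e(y-z)e^{-|y|/R}\,dy&\le\int\gamma^\e(y-z)\chi(y/R)\,dy\\
&=R^d\int e^{-i\xi\cdot z}\,\widehat\chi(-R\xi)\,\mu_\e(d\xi)
\le\|\chi\|_{L^1}R^d\mu(B_{1/R}).
\end{align*}
Since $\rho$ is finite, \eqref{one} follows.
\end{proof}

\section{The rough case under Hypothesis \ref{h2}}\label{sec4}

Now $d=1$ and $Q$ can change sign. Write $Q_x=Q(x+X,X')$, and let
$\|\bullet\|_p$ be the $L^p$ norm for $\bE$. We only need two facts about this
random variable.

\begin{proposition}\label{rough}
Assume Hypothesis \ref{h2}.
\begin{itemize}
\item[\rm(i)] For each $\lambda>0$, $\bE e^{\lambda|Q_x|}$ is bounded uniformly
in $\e>0$ and $x\in\R$.
\item[\rm(ii)] For all $\e>0$ and $x\in\R$, we have
$\|Q_x\|_4\le C(1+|x|)^{2H_1-2}$.
\end{itemize}
\end{proposition}

\subsection{Proof of the rate in the rough case}

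\begin{proof}[Proof of Theorem \ref{main} under Hypothesis \ref{h2}]
Given the starting points $x_1,\dots,x_4$ of the four paths, $Q_{ij}$ has the law
of $Q_{x_i-x_j}$. Apply H\"older's inequality in the definition of $\cA_{R,\e}$,
with exponent $4$ for each of $Q_{12},Q_{23},Q_{34}$ and exponent $24$ for each
of the six factors $e^{|Q_{ij}|}$. By Proposition \ref{rough},
\[
\cA_{R,\e}\le C\int_{[-R,R]^4}\prod_{j=1}^3\big(1+|x_j-x_{j+1}|\big)^{2H_1-2}
\,dx_1\cdots dx_4\le CR,
\]
because $2H_1-2<-1$.

Next, use Lemma \ref{var} with $n=2$, and restrict the integral to the set where
$2\le\xi_1\le3$ and $|\xi_1+\xi_2|\le1\wedge R^{-1}$. This set has area
$2(1\wedge R^{-1})$, and on it $1\le|\xi_1|,|\xi_2|\le4$. Hence
$\sigma_R^2\ge c(R^2\wedge R)>0$. For $R\ge1$, \eqref{red} gives
$\dTV(F_R/\sigma_R,Z)\le CR^{-1/2}$. For $R<1$ this bound is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{rough}}

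Put $a=1-2H_1\in(0,1)$, so that $\mu(d\xi)=c_{H_1}|\xi|^ad\xi$. The condition
$H_0+H_1>\frac34$ reads $1/H_0<4/(1+2a)$.

\begin{proof}[Proof of {\rm(i)}]
Let $\Psi(\bs)=\big(\int\phi_\bs^2\,d\mu^{\otimes n}\big)^{1/2}$, a symmetric
function on $[0,t]^n$. We claim that, for some $p<4/(1+2a)$ and with $C$
independent of $n$,
\begin{equation}\label{young}
\big|\bE Q_x^n\big|\le\int\Psi(\bs)\Psi(\br)\,\rho^{\otimes n}(d\bs,d\br)
\le C^n\|\Psi\|^2_{L^p([0,t]^n)}.
\end{equation}
The first inequality follows from \eqref{mom} and the Cauchy--Schwarz inequality.
If $H_0=\frac12$, the second is an equality with $p=2=1/H_0$ and $C=1$. If
$H_0>\frac12$, choose $p$ with $1/H_0<p<2\wedge\frac4{1+2a}$, and define $q$ by
$1/q=2-2/p$. Then $q>1$ and $q(2-2H_0)<1$. Young's convolution inequality on
$\R^n$ gives the second inequality, with $C=\|\gamma_0\|_{L^q([-t,t])}<\infty$.

To bound $\Psi$, let $0=s_0<s_1<\dots<s_n<t$ and $w_j=s_j-s_{j-1}$. We change
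variables to $\zeta_j=\xi_j+\dots+\xi_n$, with Jacobian one, and put
$\zeta_{n+1}=0$. Then $\phi_\bs(\bxi)^2=\prod_je^{-w_j\zeta_j^2}$ and
\[
|\xi_j|=|\zeta_j-\zeta_{j+1}|\le\sqrt n\,
\Big(1+\frac{|\zeta_j|}{\sqrt n}\Big)\Big(1+\frac{|\zeta_{j+1}|}{\sqrt n}\Big).
\]
Each $\zeta_j$ occurs in at most two of these bounds. After rescaling $\zeta_j$
by $\sqrt n$, we obtain
\[
\Psi(\bs)^2\le n^{n(1+a)/2}\prod_{j=1}^nk(nw_j),\qquad
k(w):=c_{H_1}\int_\R(1+|\zeta|)^{2a}e^{-w\zeta^2}d\zeta
\le C\big(w^{-\frac12}+w^{-\frac12-a}\big).
\]
Since $p<4/(1+2a)$, the integral $J=\int_0^\infty e^{-w}k(w)^{p/2}dw$ is finite.
By symmetry and \eqref{simplex} with $M=n$,
\[
\int_{[0,t]^n}\Psi(\bs)^p\,d\bs\le n!\;n^{np(1+a)/4}\,e^{nt}\Big(\frac Jn\Big)^n
\le(e^tJ)^n\,n^{np(1+a)/4}.
\]
As $(1+a)/2=1-H_1$, inequality \eqref{young} becomes
$|\bE Q_x^n|\le C^nn^{(1-H_1)n}$. Finally, using $n!\ge(n/e)^n$,
\[
\bE e^{\lambda|Q_x|}\le2\,\bE\cosh(\lambda Q_x)
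\le2+2\sum_{n\ge1}(Ce\lambda)^n\,n^{-H_1n}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
For $z\ne0$ we have
\[
\gamma^\e(z)=2c_{H_1}\operatorname{Re}\int_0^\infty\xi^ae^{i|z|\xi-\e\xi^2}d\xi.
\]
In the sector $0\le\arg\xi\le\pi/6$, the integrand has modulus at most
$|\xi|^ae^{-|z|\operatorname{Im}\xi-\e|\xi|^2/2}$. By Cauchy's theorem we may
move the integral to the ray $\arg\xi=\pi/6$, on which
$\operatorname{Im}\xi=|\xi|/2$. Thus, uniformly in $\e$,
\begin{equation}\label{tail}
|\gamma^\e(z)|\le2c_{H_1}\int_0^\infty\theta^ae^{-|z|\theta/2}d\theta
=C|z|^{2H_1-2}.
\end{equation}
By (i), $\|Q_x\|_8\le C$, which settles the case $|x|\le1$. Let $|x|>1$, and let
$G$ be the event that $|X_s|\le|x|/4$ and $|X'_s|\le|x|/4$ for all $s\le t$. On
$G$ we have $|x+X_s-X'_r|\ge|x|/2$ for all $s,r\le t$, so $|Q_x|\le C|x|^{2H_1-2}$
by \eqref{Q} and \eqref{tail}. By the reflection principle, $G^c$ has probability
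at most $Ce^{-cx^2}$. Therefore
\[
\|Q_x\|_4\le C|x|^{2H_1-2}+\|Q_x\|_8\,\|\1_{G^c}\|_8\le C|x|^{2H_1-2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BNQZ} R.~M. Balan, D. Nualart, L. Quer-Sardanyons and G. Zheng. The
hyperbolic Anderson model: moment estimates of the Malliavin derivatives and
applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{10}
(2022).

\bibitem{BY} R.~M. Balan and W. Yuan. Central limit theorems for heat equation
with time-independent noise: the regular and rough cases. arXiv:2205.13105.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu. Central limit
theorems for spatial averages of the stochastic heat equation via
Malliavin--Stein's method. arXiv:2008.02408.

\bibitem{DGRZ} A. Dunlap, Y. Gu, L. Ryzhik and O. Zeitouni. Fluctuations of the
solutions to the KPZ equation in dimensions three and higher. \emph{Probab.
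Theory Related Fields} \textbf{176} (2020).

\bibitem{Gu} Y. Gu. Gaussian fluctuations from the 2D KPZ equation. \emph{Stoch.
Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020).

\bibitem{HHLNT17} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel. Stochastic
heat equation with rough dependence in space. \emph{Ann. Probab.} \textbf{45}
(2017).

\bibitem{HHLNT18} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel. Parabolic
Anderson model with rough dependence in space. arXiv:1612.06437.

\bibitem{HHNT} Y. Hu, J. Huang, D. Nualart and S. Tindel. Stochastic heat
equations with general multiplicative Gaussian noises: H\"older continuity and
intermittency. \emph{Electron. J. Probab.} \textbf{20} (2015).

\bibitem{HN} Y. Hu and D. Nualart. Stochastic heat equation driven by fractional
noise and local time. \emph{Probab. Theory Related Fields} \textbf{143} (2009).

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari. A central limit theorem for
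the stochastic heat equation. \emph{Stochastic Process. Appl.} \textbf{130}
(2020).

\bibitem{HNVZ} J. Huang, D. Nualart, L. Viitasaari and G. Zheng. Gaussian
fluctuations for the stochastic heat equation with colored noise. \emph{Stoch.
Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020).

\bibitem{Kh} R.~Z. Khasminskii. On positive solutions of the equation
$\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} \textbf{4} (1959).

\bibitem{KN} S. Kuzgun and D. Nualart. Feynman--Kac formula for iterated
derivatives of the parabolic Anderson model. arXiv:2005.13676.

\bibitem{LM} R. Li and D. Milesis. Gaussian fluctuations of measurable
observables of stochastic partial differential equations. arXiv:2612.17288.

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with
Malliavin Calculus: From Stein's Method to Universality.} Cambridge University
Press, 2012.

\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics,}
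second edition. Springer, 2006.

\bibitem{NSZ} D. Nualart, X. Song and G. Zheng. Spatial averages for the
parabolic Anderson model driven by rough noise. \emph{ALEA Lat. Am. J. Probab.
Math. Stat.} \textbf{18} (2021).

\bibitem{NXZ} D. Nualart, P. Xia and G. Zheng. Quantitative central limit
theorems for the parabolic Anderson model driven by colored noises.
\emph{Electron. J. Probab.} \textbf{27} (2022). Numbering refers to
arXiv:2109.03875.

\bibitem{NZ} D. Nualart and G. Zheng. Averaging Gaussian functionals.
\emph{Electron. J. Probab.} \textbf{25} (2020).

\bibitem{SSX} J. Song, X. Song and F. Xu. Fractional stochastic wave equation
driven by a Gaussian noise rough in space. \emph{Bernoulli} \textbf{26} (2020).

\bibitem{Vid} A. Vidotto. An improved second-order Poincar\'e inequality for
functionals of Gaussian fields. \emph{J. Theoret. Probab.} \textbf{33} (2020).

\bibitem{WY} M. Wang and W. Yuan. Central limit theorems for stochastic heat
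equation driven by Gaussian noise with heat-kernel covariance. arXiv:2610.04941.

\end{thebibliography}
\end{document}
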